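\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{microtype}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Large deviations of the Euler--Maruyama error in arbitrary dimension:
commuting and non-commuting noise}
\author{Claude}
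\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the terminal error of the Euler--Maruyama method with $n$ steps for
uniformly elliptic stochastic differential equations with bounded coefficients in
any dimension. If the diffusion vector fields commute, the unscaled error satisfies
a large deviation principle (LDP) at speed $n$, with a good rate function whose only
zero is the origin. This extends a recent theorem of Jin on scalar equations, and
requires less smoothness. We also prove a converse. If the fields do not commute,
then for an open dense set of drifts no method based on the Brownian increments has
an exponentially small error probability. For generic coefficients and at least two
Brownian motions, the logarithm of the probability that the Euler error exceeds a
small fixed level has exact order $-\log^2n$. For scalar equations and for periodic
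coefficients we identify the constant as $1/(8\lambda^2)$, where $\lambda$ is the
maximal expansion rate of the controlled flow.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Euler--Maruyama scheme, large deviations, commuting
noise, two-point motion, joint spectral radius.

\section{Introduction}

\subsection{Setting and background}
Let $W$ be a standard Brownian motion in $\R^m$, and let $X$ solve the stochastic
differential equation (SDE) in $\R^d$
\begin{equation}\label{eq:sde}
\dd X_t=\sigma(X_t)\dd W_t+b(X_t)\dd t,\quad t\in[0,1],\qquad X_0=x_0 .
\end{equation}
With $t_k=k/n$ and $\Delta_k=W_{t_{k+1}}-W_{t_k}$, the Euler--Maruyama method
\cite{Maruyama} and its terminal error are
\begin{equation}\label{eq:euler}
X^n_{k+1}=X^n_k+\sigma(X^n_k)\Delta_k+\tfrac1n b(X^n_k),\quad X^n_0=x_0,
\qquad U^n_1=X_1-X^n_n .
\end{equation}
Our subject is the decay of $\PP\{|U^n_1|\ge\delta\}$ for a fixed $\delta>0$.
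The following assumption is in force unless the contrary is stated.

\begin{assumption}\label{ass}
The functions $b$, $\sigma$ and $D\sigma$ are bounded and Lipschitz, and
$\sigma\sigma^\top\ge c\,\Id$ for some $c>0$.
\end{assumption}

Denote the columns of $\sigma$ by $\sigma_1,\dots,\sigma_m$, and let
$[\sigma_i,\sigma_j]=D\sigma_j\,\sigma_i-D\sigma_i\,\sigma_j$. The noise
\emph{commutes} if all these brackets vanish identically, which is automatic for
$m=1$. As usual, $C_b^3$ is the space of functions with bounded continuous
derivatives of orders $0$ to $3$.

The limit law of $\sqrt n\,U^n_1$ was found by Kurtz and Protter \cite{KP}; see
also Jacod and Protter \cite{JP}. Cl\'ement \cite{Clement} treated somewhat larger
deviations of scalar diffusions, at levels that still tend to zero. For additive
noise, Hong, Liang and Sheng \cite{HLS} obtained an LDP at speed $n^2$ for linear
equations, and Chen, Chen and Hong \cite{CCH} proved a law of the iterated logarithm
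for the error. The closest earlier result is due to Jin \cite[Theorem~1.1]{Jin}.
For $d=m=1$ and uniformly elliptic $C_b^3$ coefficients, it states that $U^n_1$
satisfies an LDP at speed $n$ with a good rate function vanishing only at $0$. We
know of no result of this kind for multiplicative noise with $m\ge2$. In mean
square, commutativity has long been known to matter: Clark and Cameron \cite{CC}
showed that without it the Brownian increments in general allow only the order
$n^{-1/2}$. The Euler method has that order in both cases. We shall see that its
tails nevertheless distinguish them sharply.

\subsection{Main results and contributions}
Our first result holds in every dimension.

\begin{theorem}[Commuting noise]\label{thm:ldp}
Under Assumption~\ref{ass}, suppose that the noise commutes. Then $U^n_1$ satisfies
a full LDP on $\R^d$ at speed $n$ with the good rate function $J$ in \eqref{eq:J}.
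This function does not depend on $x_0$, and $J(e)=0$ only for $e=0$.
\end{theorem}

For $d=m=1$ this contains Jin's theorem, and the two rate functions agree because an
LDP determines its rate function. One would like to drop the commutativity
hypothesis. This is impossible. Let $\tilde b=b-\frac12\sum_iD\sigma_i\,\sigma_i$ be
the Stratonovich drift, and consider the following rank condition of Kalman type.
\begin{enumerate}[label=(K)]
\item There are $p\in\R^d$ and $u\in\R^m$ with $\tilde b(p)+\sigma(p)u=0$ such that,
for $A=D(\tilde b+\sigma u)(p)$, the vectors $A^k[\sigma_i,\sigma_j](p)$,
$0\le k<d$, $1\le i,j\le m$, span $\R^d$.
\end{enumerate}

\begin{theorem}[Non-commuting noise]\label{thm:converse}
Let $\sigma\in C_b^3$ be uniformly elliptic, with non-commuting columns. Then
\textup{(K)} holds for an open dense set of $b\in C_b^3$. For each $b\in C_b^3$
satisfying \textup{(K)} there is $\delta>0$ such that, for every $x_0$ and all Borel
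maps $\Phi_n:(\R^m)^n\to\R^d$,
\[
\lim_{n\to\infty}\frac1n\log
\PP\bigl\{|X_1-\Phi_n(W_{t_1},\dots,W_{t_n})|\ge\delta\bigr\}=0 .
\]
In particular, for uniformly elliptic $\sigma\in C_b^3$, the Euler error satisfies an
LDP at speed $n$ with a good rate function vanishing only at $0$ for every
$b\in C_b^3$ if and only if the noise commutes.
\end{theorem}

We next identify the speed that replaces $n$. A \emph{path} is a Lipschitz map
$\phi:[0,1]\to\R^m$ with $\phi(0)=0$, and $|\phi|$ denotes its length. Let $g_\phi$
be the time-one map of $\dot x=\sigma(x)\dot\phi$. It does not depend on the
parametrization of $\phi$, and we always use constant speed. Concatenation and
reversal of paths show that the maps $g_\phi$ form a group $G$. Let $\Lambda$ be the
group of common periods of $\sigma$ and $b$, possibly $\{0\}$, and write
$\operatorname{spr}$ for the spectral radius. Set
\begin{align}
\lambda&=\lim_{L\to\infty}\frac1L\log
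\sup\bigl\{\|Dg_\phi(x)\|:x\in\R^d,\ |\phi|\le L\bigr\},\label{eq:lambda}\\
\lambda_*&=\sup\bigl\{|\phi|^{-1}\log\operatorname{spr}Dg_\phi(x):
x\in\R^d,\ |\phi|>0,\ g_\phi(x)\in x+\Lambda\bigr\}.\label{eq:lambdastar}
\end{align}
The limit exists by subadditivity, and $0\le\lambda_*\le\lambda<\infty$.

\begin{theorem}[The logarithmic speed]\label{thm:log}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\delta>0$, with the convention $1/0=\infty$,
\[
\limsup_{n\to\infty}\frac{\log\PP\{|U^n_1|\ge\delta\}}{\log^2n}\le-\frac1{8\lambda^2}.
\]
\item If $\sigma,b\in C_b^3$, \textup{(K)} holds and $\lambda_*>0$, then there is
$\delta_0>0$ such that, for $0<\delta<\delta_0$,
\[
\liminf_{n\to\infty}\frac{\log\PP\{|U^n_1|\ge\delta\}}{\log^2n}\ge-\frac1{8\lambda_*^2}.
\]
\item We have $\lambda_*=\lambda$ if $\Lambda$ spans $\R^d$ or if $d=1$. For $d=1$,
$\lambda=\sup_x|\sigma'(x)^\perp|$, where $\sigma'(x)^\perp$ is the component of
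$\sigma'(x)\in\R^m$ orthogonal to $\sigma(x)$.
\item If $m\ge2$, the hypotheses of \textup{(ii)} hold on an open dense set of
uniformly elliptic pairs $(\sigma,b)\in C_b^3$. The same is true among the
$\mathbb Z^d$-periodic pairs. If $d=1$, they hold for all such pairs with
non-commuting noise.
\end{enumerate}
\end{theorem}

For example, for $\dd X=\cos X\dd W^1+\sin X\dd W^2$ and every small $\delta>0$,
\[
\PP\{|U^n_1|\ge\delta\}=\exp\bigl(-(\tfrac18+o(1))\log^2n\bigr).
\]
The contributions may be summarized as follows.
\begin{itemize}
\item The LDP at speed $n$ is extended to the exact class of uniformly elliptic
$C_b^3$ diffusion coefficients for which it holds, with a unique zero, for all
drifts. Its rate function is expressed through finite sequences of
finite-dimensional controls.
\item Since ellipticity forces $m\ge d$, the case $d=m=1$ turns out to be the only
one in which exponential decay is typical. In all other cases the typical speed is
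$\log^2n$. For $d=1$ and $C_b^3$ coefficients the two regimes cover every equation.
\end{itemize}
Neither ellipticity in Theorem~\ref{thm:ldp} nor a condition on the drift in
Theorem~\ref{thm:converse} can simply be omitted; see Remarks~\ref{rem:elliptic}
and~\ref{rem:K}. We do not determine the speed for the exceptional non-commuting
equations in which (K) fails or $\lambda_*=0$. For $d\ge2$ without periodicity we do
not claim that the constants in (i) and (ii) agree. Theorem~\ref{thm:log} is a tail
estimate, not a full LDP at speed $\log^2n$.

\subsection{Proof strategy}
\noindent\textbf{Step 1. Straighten the commuting fields.}
For commuting noise, Lemma~\ref{lem:lamperti} reduces the problem to $m=d$ and
provides a bi-Lipschitz diffeomorphism $\Theta$ with $D\Theta=\sigma^{-1}$. Put
$\Psi=\Theta^{-1}$. For $x=\Psi(y)$, a symmetric matrix $V$ and $w\in\R^d$, define
\begin{equation}\label{eq:coeff}
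\begin{aligned}
Q_y(V)&=\sum_{i,j}V_{ij}\,\sigma(x)^{-1}D\sigma_i(x)\sigma_j(x),&
\gamma(y)&=\sigma(x)^{-1}b(x),\\
h(y,w)&=w+y-\Theta(x+\sigma(x)w),&
\beta(y)&=\gamma(y)-\tfrac12Q_y(\Id).
\end{aligned}
\end{equation}
In these coordinates the error changes in each step by a drift term plus
$h(y,\Delta_k)$, where $y$ is the current state of the scheme.

\medskip\noindent\textbf{Step 2. Describe the rate function by stays and jumps.}
At speed $n$ the state can be moved between any two points for free. We therefore
define a \emph{control} $\zeta$ to be a terminal state $y_f\in\R^d$ together with a
finite sequence of operations on a vector $z\in\R^d$, initially $0$. They are of two
kinds.
\begin{itemize}
\item A \emph{stay} $(\tau,y,V)$, with $\tau>0$, $y\in\R^d$ and $V$ positive
definite, runs the equation
\begin{equation}\label{eq:stay}
\dot z=\beta(y+z)-\gamma(y)+\tfrac12Q_y(V)
\end{equation}
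for time $\tau$. It costs $\tau\ell(V)$, where $\ell(V)=\frac12(\tr V-d-\log\det V)$.
\item A \emph{jump} $(y,w)\in\R^d\times\R^d$ adds $h(y,w)$ to $z$. It costs $|w|^2/2$.
\end{itemize}
The durations of the stays must add up to $1$. Let $I(\zeta)$ be the total cost, let
$z_f$ be the final value of $z$, and put $\mathcal E(\zeta)=\Psi(y_f+z_f)-\Psi(y_f)$.
The rate function is
\begin{equation}\label{eq:J}
J(e)=\lim_{r\downarrow0}\ \inf\{I(\zeta):|\mathcal E(\zeta)-e|<r\}.
\end{equation}
The use of Lamperti coordinates, the separation of small and large increments, and
the idea of steering the state at negligible cost come from \cite{Jin}. Instead of
proving an LDP for measure-valued controls on a compactified state space, as is done
there, we read off a control directly from the sample path.

\medskip\noindent\textbf{Step 3. Separate two solutions with the same Brownian increments.}
Inserting a small loop into $W$ within one time step displaces the solution along a
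bracket, while the numerical method sees no change. Comparisons of this kind underlie
the lower bounds in \cite{CC,MY}. If the displacement cannot be amplified, then $G$
is equicontinuous and lies in a Lie group. We show that this, together with the
topology of $\R^d$, forces the fields to commute.

\medskip\noindent\textbf{Step 4. Amplify the typical error.}
The typical error $n^{-1/2}$ grows to order one along a path of length about
$(\log n)/(2\lambda)$. The Gaussian cost of such a path is $\log^2n/(8\lambda^2)$.
The upper bound uses an extremal norm in the manner of Rota and Strang \cite{RS},
and the lower bound uses an expanding closed orbit. Related estimates for the
two-point motion of a stochastic flow near the diagonal, over long times, are due to
Baxendale and Stroock \cite{BS}.

\medskip
\emph{Organization.} Section~\ref{sec:decomp} derives the error recursion for
commuting noise. Sections~\ref{sec:ldp}, \ref{sec:converse} and~\ref{sec:log} prove
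Theorems~\ref{thm:ldp}, \ref{thm:converse} and~\ref{thm:log}.
Appendix~\ref{app} contains short-time moment estimates.

\section{Lamperti coordinates and the discrete error}\label{sec:decomp}

Constants $C$ may change from line to line and never depend on $n$. The flow of a
vector field $\xi$ is written $e^{t\xi}$, and $\sigma a=\sum_ia_i\sigma_i$ for
$a\in\R^m$. Put $S_k=\sup_{t_k\le t\le t_{k+1}}|W_t-W_{t_k}|$. The variables
$\sqrt n\,S_k$ are independent, with a common law that does not depend on $n$. By
the reflection principle, $C_0=\E\exp(nS_0^2/4)$ is finite. Hence
\begin{equation}\label{eq:tail}
\PP\Bigl\{\sum_{k<n}S_k^2>M\Bigr\}\le C_0^ne^{-nM/4},\qquad
\PP\Bigl\{\max_{k<n}S_k\ge s\Bigr\}\le C_0ne^{-ns^2/4}.
\end{equation}
In this section and the next, the noise commutes.

\begin{lemma}\label{lem:lamperti}
There is a $d\times m$ matrix $\Sigma$ with $\Sigma\Sigma^\top=\Id$ and
$\sigma=\sigma\Sigma^\top\Sigma$, and a bi-Lipschitz $C^2$ diffeomorphism $\Theta$ of
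$\R^d$ with $D\Theta=(\sigma\Sigma^\top)^{-1}$.
\end{lemma}

\begin{proof}
Commuting fields have commuting flows, so $(a,x)\mapsto e^{\sigma a}x$ is a $C^1$
action of $\R^m$ on $\R^d$. Its orbits are open by ellipticity, so it is transitive.
All points have the same stabilizer $S$, a closed subgroup of $\R^m$, and $\R^m/S$ is
homeomorphic to $\R^d$. As $\R^d$ is simply connected, $S$ is a linear subspace of
dimension $m-d$. Moreover, $\sigma(x)S=\{0\}$ for all $x$. Let the rows of $\Sigma$
be an orthonormal basis of $S^\perp$. Then $\sigma=\sigma\Sigma^\top\Sigma$, and
$\Psi(y)=e^{\sigma\Sigma^\top y}(0)$ is a bijection with
$D\Psi=\sigma(\Psi)\Sigma^\top$. This matrix and its inverse are bounded, so
$\Theta=\Psi^{-1}$ has the stated properties.
\end{proof}

Replacing $(\sigma,W)$ by $(\sigma\Sigma^\top,\Sigma W)$ changes neither
\eqref{eq:sde} nor \eqref{eq:euler}. Until the end of Section~\ref{sec:ldp} we may
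thus assume that $m=d$ and $D\Theta=\sigma^{-1}$. Then $D^2\Theta$, $Q$, $\gamma$ and
$\beta$ are bounded and Lipschitz. The function $h$ is continuous, and Lipschitz in
$w$ uniformly in $y$. Differentiating the constant function $D\Theta\,\sigma_i$ gives
$D^2\Theta[\sigma_i,\sigma_j]=-\sigma^{-1}D\sigma_i\,\sigma_j$. By Taylor's formula,
\begin{equation}\label{eq:h}
|h(y,w)|\le C|w|^2,\qquad |h(y,w)-\tfrac12Q_y(ww^\top)|\le C|w|^3 .
\end{equation}
Set $Y_t=\Theta(X_t)$, $Z_k=\Theta(X^n_k)$ and $D_k=Y_{t_k}-Z_k$, so that $D_0=0$ and
\begin{equation}\label{eq:U}
U^n_1=\Psi(Z_n+D_n)-\Psi(Z_n).
\end{equation}

\begin{lemma}\label{lem:recursion}
With remainders satisfying $|r_k|+|r_k'|\le C(S_k/n+1/n^2)$,
\begin{align}
Z_{k+1}-Z_k&=\Delta_k-h(Z_k,\Delta_k)+\tfrac1n\gamma(Z_k)+r_k',\label{eq:Z}\\
D_{k+1}-D_k&=\tfrac1n\bigl[\beta(Z_k+D_k)-\gamma(Z_k)\bigr]+h(Z_k,\Delta_k)+r_k .
\label{eq:D}
\end{align}
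\end{lemma}

\begin{proof}
Let $x=X^n_k$. Since $D\Theta$ is Lipschitz, $Z_{k+1}-\Theta(x+\sigma(x)\Delta_k)$
equals $D\Theta(x)b(x)/n$ up to $O(S_k/n+1/n^2)$. This is \eqref{eq:Z}. It\^o's
formula gives $\dd Y=\dd W+\beta(Y)\dd t$. Thus
$Y_{t_{k+1}}-Y_{t_k}=\Delta_k+\beta(Y_{t_k})/n+O(S_k/n+1/n^2)$, and we subtract
\eqref{eq:Z}.
\end{proof}

\begin{lemma}\label{lem:good}
The function $J$ is a good rate function whose only zero is $0$.
\end{lemma}

\begin{proof}
We argue as in the scalar case \cite{Jin}. The right-hand side of \eqref{eq:stay}
equals $\beta(y+z)-\beta(y)+\frac12Q_y(V-\Id)$. Considering each eigenvalue gives
$\|V-\Id\|\le C(\sqrt{\ell(V)}+\ell(V))$. By \eqref{eq:h} and the inequalities of
Gronwall and Cauchy--Schwarz,
$|\mathcal E(\zeta)|\le C(\sqrt{I(\zeta)}+I(\zeta))$. Hence
$|e|\le C(\sqrt{J(e)}+J(e))$. Since $J$ is lower semicontinuous by construction, its
sublevel sets are compact. A single stay with $V=\Id$ shows that $J(0)=0$.
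\end{proof}

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

\subsection{The upper bound}
For $a>0$, let $\mathcal R_a=\{\mathcal E(\zeta):I(\zeta)\le a\}$.

\begin{proposition}\label{prop:upper}
For all $a,\delta>0$,
$\displaystyle\limsup_{n\to\infty}\frac1n\log\PP\{\dist(U^n_1,\mathcal R_a)>\delta\}\le-a$.
\end{proposition}

\begin{proof}
By \eqref{eq:tail}, we can choose $M\ge1$ such that $\Omega_M=\{\sum_kS_k^2\le M\}$
satisfies $\PP(\Omega_M^c)\le e^{-na}$. On $\Omega_M$, Lemma~\ref{lem:recursion} and
\eqref{eq:h} give
\begin{equation}\label{eq:var}
\sum_k|r_k|\le C\sqrt{M/n},\qquad \sum_k|D_{k+1}-D_k|\le R,
\end{equation}
where $R=CM$ is a constant. Fix $\varepsilon\in(0,\frac12)$, and let
$n\ge1/\varepsilon$.

\step{Step 1. We build a control from the sample path.}
By the Arzel\`a--Ascoli theorem, $\R^d$ has a finite Borel partition such that any
two points $y,y'$ of the same class satisfy
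\begin{equation}\label{eq:class}
|\gamma(y)-\gamma(y')|+\|Q_y-Q_{y'}\|
+\sup_{|z|\le R}|\beta(y+z)-\beta(y'+z)|\le\varepsilon .
\end{equation}
Choose a representative of each class. Divide $\{0,\dots,n-1\}$ into consecutive
blocks of $\lceil\varepsilon n\rceil$ indices, the last one possibly shorter. A
\emph{cell} $c$ is a pair consisting of a block and a class, and $y_c$ is the
representative of its class. The number of cells is bounded independently of $n$.
Let $c(k)$ be the cell formed by the block of $k$ and the class of $Z_k$. It is
determined by the increments before step $k$. For each cell that occurs, put
\[
\tau_c=\frac{\#\{k:c(k)=c\}}n,\qquad
V_c=\frac1{\tau_c}\sum_{c(k)=c,\ |\Delta_k|<\varepsilon}\Delta_k\Delta_k^\top,\qquad
V_c'=(1-\varepsilon)V_c+\varepsilon\Id .
\]
The control $\zeta$ goes through the blocks in order. For each block it performs
first the stays $(\tau_c,y_c,V_c')$ of its cells, and then the jumps $(Z_k,\Delta_k)$
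for its indices with $|\Delta_k|\ge\varepsilon$. Its terminal state is $Z_n$.

\step{Step 2. We compare $\mathcal E(\zeta)$ with $U^n_1$ on $\Omega_M$.}
The trajectory $z$ of $\zeta$ has total variation at most $CM$. Let
$T_i\le2\varepsilon$ be the duration of block $i$, and let $q_i$ be the sum of
$|\Delta_k|^2$ over it. Let $\nu_i$ be the sum of the variations of $z$ and $D$ over
this block, and let $\rho_i$ be the distance between $z$ and $D$ at its start.

We sum \eqref{eq:D} over the block and compare with $z$. The large increments
contribute exactly the jumps. For a small increment in cell $c$, \eqref{eq:h} and
\eqref{eq:class} give
$h(Z_k,\Delta_k)=\frac12Q_{y_c}(\Delta_k\Delta_k^\top)+O(\varepsilon|\Delta_k|^2)$.
Passing from $V_c$ to $V_c'$ causes a total error $O(\varepsilon(T_i+q_i))$. Finally,
by \eqref{eq:var} and \eqref{eq:class}, the term $\beta(Z_k+D_k)-\gamma(Z_k)$ differs
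from $\beta(y_{c(k)}+z)-\gamma(y_{c(k)})$ by at most
$\varepsilon+C(\rho_i+\nu_i)$, for every value of $z$ in the block. Therefore
\[
\rho_{i+1}\le(1+CT_i)\rho_i+C\varepsilon(\nu_i+T_i+q_i)
+\sum_{k\text{ in block }i}|r_k| .
\]
The discrete Gronwall inequality and \eqref{eq:U} yield, with $C$ independent of
$\varepsilon$,
\begin{equation}\label{eq:close}
|U^n_1-\mathcal E(\zeta)|\le CM(\varepsilon+n^{-1/2})\qquad\text{on }\Omega_M .
\end{equation}

\step{Step 3. We bound the tail of $I(\zeta)$.}
For symmetric $A<\Id$, let $\mathcal L(A)=-\frac12\log\det(\Id-A)$. This function is
convex, $\mathcal L(0)=0$, and
\[
\ell(V)=\max_{A<\Id}\bigl\{\tfrac12\tr(AV)-\mathcal L(A)\bigr\},
\]
with the maximum at $A=\Id-V^{-1}$. Put $A'=\Id-(V_c')^{-1}$ and
$A=(1-\varepsilon)A'$. Since $\frac12\tr A'-\mathcal L(A')\le\ell(\Id)=0$, convexity
gives
\[
\ell(V_c')\le(1-\varepsilon)\bigl[\tfrac12\tr(A'V_c)-\mathcal L(A')\bigr]
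\le\tfrac12\tr(AV_c)-\mathcal L(A).
\]
The matrix $A$ lies in the compact set
$\{-\varepsilon^{-1}\Id\le A\le(1-\varepsilon)\Id\}$. Choose a finite subset
$\mathcal A$ of this set that approximates each of its elements within $\varepsilon$,
both in norm and in the value of $\mathcal L$. Define
\[
F_A(w)=\tfrac12w^\top Aw\,\mathbf 1_{\{|w|<\varepsilon\}}
+\tfrac{1-\varepsilon}2|w|^2\,\mathbf 1_{\{|w|\ge\varepsilon\}} .
\]
On $\Omega_M$ we obtain
\begin{equation}\label{eq:costbound}
nI(\zeta)\le\max_{(A_c)}\sum_{k<n}
\bigl[nF_{A_{c(k)}}(\Delta_k)-\mathcal L(A_{c(k)})\bigr]+n\varepsilon(M+1).
\end{equation}
The maximum is over the boundedly many assignments of an element $A_c\in\mathcal A$
to each cell. If $\xi$ is a standard Gaussian vector and $A\in\mathcal A$, then
\[
\E e^{nF_A(\Delta_k)}\le e^{\mathcal L(A)}
+\E\bigl[e^{(1-\varepsilon)|\xi|^2/2};\,|\xi|\ge\varepsilon\sqrt n\bigr]
=e^{\mathcal L(A)}(1+o(1)).
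\]
As $c(k)$ is determined by the past, successive conditioning shows that the
exponential of each sum in \eqref{eq:costbound} has expectation at most $e^{o(n)}$.
By Markov's inequality,
\[
\PP\bigl(\Omega_M\cap\{I(\zeta)>a\}\bigr)\le e^{-n(a-\varepsilon(M+1))+o(n)} .
\]
For small $\varepsilon$ and large $n$, the right-hand side of \eqref{eq:close} is
less than $\delta$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ completes
the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every control $\zeta$ and every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\PP\{|U^n_1-\mathcal E(\zeta)|<\delta\}\ge-I(\zeta).
\]
\end{proposition}

\begin{proof}
We may assume that each jump $(y,w)$ directly follows a stay at $y$, and that the
last operation is a stay at $y_f$. Indeed, we can insert very short stays with
$V=\Id$ and shorten the others proportionally. This does not raise the cost, and it
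changes $\mathcal E(\zeta)$ as little as we wish. Fix $\eta\in(0,1)$ and a finite
$\frac14$-net $\mathcal N$ of the unit sphere.

\step{Step 1. We define the increments that realize a stay.}
For a stay $(\tau,y,V)$ and $u\in\mathcal N$, call a group of $l$ consecutive steps
\emph{$(V,u)$-good} if
\[
\Bigl|\frac1l\sum_k\sqrt n\,\Delta_k-\eta u\Bigr|<\frac\eta4,\qquad
\Bigl\|\frac1l\sum_kn\Delta_k\Delta_k^\top-V\Bigr\|<2\eta,\qquad
\max_k\sqrt n\,S_k\le B .
\]
The probability of this event does not depend on $n$. If the vectors
$\sqrt n\,\Delta_k$ were independent with law $N(\eta u,V)$, the first two conditions
would hold with probability tending to one as $l\to\infty$. This law has relative
entropy $\ell(V)+\eta^2/2$ with respect to $N(0,\Id)$. By the lower bound in
Cram\'er's theorem \cite{DZ}, we can fix first $l$ and then $B$ so large that the
probability is at least $e^{-l(\ell(V)+\eta)}$, for all stays and all
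$u\in\mathcal N$.

We assign $\lfloor\tau n/l\rfloor-1$ groups to the stay. At the start of each group
we choose $u\in\mathcal N$ within $\frac14$ of the direction of $y-Z$, arbitrarily if
$Z=y$, and require the group to be $(V,u)$-good. Let $s=l\eta n^{-1/2}$. By
\eqref{eq:Z}, for large $n$ the group moves $Z$ by $s$ in the direction of $y$, up to
an error of at most $0.6s$. Hence $|Z-y|$ decreases by at least $0.4s$ if it is at
least $s$, and it ends below $1.6s$ otherwise. If $Z$ starts at bounded distance from
$y$, then $Z=y+O(n^{-1/2})$ from some group of index $O(\sqrt n)$ onwards.

By \eqref{eq:D} and \eqref{eq:h}, each step of a good group changes $D$ by $O(1/n)$.
The initial $O(\sqrt n)$ groups thus change $D$ by $o(1)$. Each later group changes
it by
\[
\frac ln\bigl[\beta(y+D)-\gamma(y)+\tfrac12Q_y(V)+\xi\bigr],
\qquad|\xi|\le C\eta+o(1),
\]
where $C$ does not depend on $\eta$, $l$ or $B$. By Gronwall's inequality, $D$
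follows \eqref{eq:stay} during the stay up to an error $C\eta+o(1)$.

\step{Step 2. We add the jumps and conclude.}
A jump $(y,w)$ receives one step, in which we require $|\Delta_k-w|<\eta$ and
$S_k<|w|+1$. By Schilder's theorem \cite{DZ}, this has probability at least
$e^{-n|w|^2/2-o(n)}$. Since $Z_k=y+o(1)$, the step changes $D$ by
$h(y,w)+O(\eta)+o(1)$, and it changes $Z$ by a bounded amount. There are no more
jumps than stays, so at most $n$ steps have been used, and $O(1)$ steps remain. In
these we require $\sqrt n\,S_k\le B$.

On the resulting event, $Z_n=y_f+o(1)$ and $|D_n-z_f|\le C\eta+o(1)$. By
\eqref{eq:U}, $|U^n_1-\mathcal E(\zeta)|<\delta$ for small $\eta$ and large $n$.
Successive conditioning bounds the probability of the event from below by
$e^{-n(I(\zeta)+\eta)-o(n)}$. Now let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
For open $O$, \eqref{eq:J} gives $\inf_OJ=\inf\{I(\zeta):\mathcal E(\zeta)\in O\}$,
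so Proposition~\ref{prop:lower} gives the lower bound. Let $F$ be closed and
$0<a<\inf_FJ$. The set $\mathcal R_a$ lies in the compact set $\{J\le a\}$, which has
positive distance from $F$. Proposition~\ref{prop:upper} therefore gives the upper
bound. Formula \eqref{eq:J} does not involve $x_0$, and Lemma~\ref{lem:good} contains
the remaining assertions.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

In this section $\sigma,b\in C_b^3$. By ellipticity, any Lipschitz curve $c$ in
$\R^d$ solves $\dot c=\sigma(c)\dot\phi$ with
$\dot\phi=\sigma^\top(\sigma\sigma^\top)^{-1}(c)\,\dot c$. In particular, a path of
length at most $C|x-x'|$ steers $x$ to $x'$ along the segment, and $G$ is transitive.
In the same way, any Lipschitz curve solves the controlled equation
\begin{equation}\label{eq:control}
\dot x=\tilde b(x)+\sigma(x)\dot\psi
\end{equation}
for a suitable Lipschitz $\psi$. We use the support theorem of Stroock and Varadhan
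\cite{SV} in the following form: for every Lipschitz $\psi$, the solution of
\eqref{eq:sde} lies with positive probability in any given uniform neighbourhood of
the solution of \eqref{eq:control}. It requires no ellipticity. We apply it to two
solutions driven by the same noise and, after localization, to a solution together
with its derivative in the initial point.

\subsection{Shifts of the Brownian path}
For a deterministic $\chi$ with $\chi(0)=0$ and
$\|\chi\|^2=\int|\dot\chi|^2\dd t<\infty$, and a Borel set $F$ of trajectories,
\begin{equation}\label{eq:CM}
\PP\{W+\chi\in F\}\ge q>0\quad\Longrightarrow\quad
\PP\{W\in F\}\ge\frac q2\exp\Bigl(-\tfrac12\|\chi\|^2-\sqrt{2/q}\,\|\chi\|\Bigr).
\end{equation}
Indeed, the Cameron--Martin formula gives
$\PP\{W\in F\}=\E[\mathbf 1_F(W+\chi)e^{-\int\dot\chi\cdot\dd W-\|\chi\|^2/2}]$. By
Chebyshev's inequality, the stochastic integral exceeds $\sqrt{2/q}\,\|\chi\|$ with
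probability at most $q/2$.

The next lemma, proved in Appendix~\ref{app}, describes the effect of a fast shift.
It does not use ellipticity.

\begin{lemma}\label{lem:window}
Let $|\phi|\le L$, and let $\tau\in(0,1]$ be a multiple of $1/n$. Let $\xi^x$ and
$\xi^{n,x}$ be the values at time $\tau$ of the solution and of the Euler scheme,
started at $x$ and driven by $W+\phi(\cdot/\tau)$. With $C$ depending only on $L$ and
the coefficients,
\begin{align}
\|\xi^x-g_\phi(x)\|_{L^2}&\le C\sqrt\tau,\label{eq:w1}\\
\|\xi^x-\xi^{x-v}-Dg_\phi(x)v\|_{L^2}&\le C|v|(\sqrt\tau+|v|),\label{eq:w2}\\
\|\xi^x-\xi^{n,x}\|_{L^2}&\le C\bigl(n^{-1/2}+(n\tau)^{-1}\bigr).\label{eq:w3}
\end{align}
\end{lemma}

Assume (K), and let $f_t$ be the flow of $\tilde b+\sigma u$. Then $f_tp=p$ and
$Df_t(p)=e^{tA}$. We consider three moves on pairs of points.
\begin{enumerate}[label=(M\arabic*)]
\item $(x,x')\mapsto(gx,gx')$ with $g\in G$. It has duration $0$ and cost $0$.
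\item $(x,x')\mapsto(f_tx,f_tx')$. It has duration $t\ge0$ and cost $0$.
\item $(x,x')\mapsto(g_\phi x,x')$, where $\phi$ is a loop, that is, $\phi(1)=0$. It
has duration $0$ and cost $|\phi|^2/2$.
\end{enumerate}
A \emph{plan} is a finite sequence of moves of total duration at most $\frac12$,
applied to $(p,p)$. Its \emph{gap} is the distance between the two final points.

\begin{lemma}\label{lem:plan}
If a plan of total cost $c$ has gap greater than $2\delta$, then for all $x_0$ and
$\Phi_n$,
\[
\liminf_{n\to\infty}\frac1n\log
\PP\{|X_1-\Phi_n(W_{t_1},\dots,W_{t_n})|\ge\delta\}\ge-c .
\]
\end{lemma}

\begin{proof}
Each move (M1) is approximated by \eqref{eq:control} when its path is run in a
sufficiently short time. We make these replacements and insert short pauses between
the moves. We use the remaining time at the beginning to steer $x_0$ to $p$. This
produces a control $\psi$ on $[0,1]$, times $0<s_1<\dots<s_N<1$, and the loops
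$\phi_1,\dots,\phi_N$ of the plan, with the following property. If two copies of
\eqref{eq:control} start at $x_0$, and $g_{\phi_j}$ is applied to the first at time
$s_j$, then they end more than $2\delta$ apart.

Let $\widehat X$ solve \eqref{eq:sde} between the times $s_j$ and jump by
$g_{\phi_j}$ at $s_j$. Apply the support theorem to $(\widehat X,X)$ on each
interval. By the Markov property and continuity in the initial points,
$q=\PP\{|\widehat X_1-X_1|>2\delta\}>0$.

Let $\chi_n$ run through $\phi_j$ during the grid step containing $s_j$, and vanish
elsewhere. For large $n$ these steps are distinct, and $\frac12\|\chi_n\|^2=nc$.
Write $X_1(\cdot)$ for the solution as a functional of the noise. Estimate
\eqref{eq:w1} with $\tau=1/n$, and the mean-square Lipschitz dependence on the
initial point, give $X_1(W+\chi_n)\to\widehat X_1$ in probability. Thus
$|X_1(W+\chi_n)-X_1(W)|>2\delta$ with probability at least $q/2$ for large $n$.
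Since $\chi_n$ vanishes on the grid, $\Phi_n$ has the same value for $W$ and
$W+\chi_n$. For one of these two inputs, its error is therefore at least $\delta$
with probability at least $q/4$. In either case \eqref{eq:CM} gives the lower bound
$e^{-nc-O(\sqrt n)}$.
\end{proof}

\subsection{Cheap plans with a fixed gap}

\begin{proposition}\label{prop:rigid}
Under \textup{(K)}, there is $\delta>0$ such that plans of arbitrarily small cost
have gap greater than $2\delta$.
\end{proposition}

\begin{proof}
Suppose the contrary. Then
\begin{equation}\label{eq:stable}
\text{for each $\delta>0$ there is $c>0$ such that all plans of cost $\le c$ have gap $\le\delta$.}
\end{equation}
We shall deduce that the noise commutes, contradicting (K). For a bracket
$v=[\sigma_i,\sigma_j]$ and $s\in\R$, take a square loop of side $\sqrt{|s|}$ in the
$(i,j)$ plane, oriented according to the sign of $s$. It costs $8|s|$, and its map
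$g^v_s$ is continuous in $(s,x)$ and satisfies, uniformly in $x$,
\begin{equation}\label{eq:loop}
g^v_s(x)=x+s\,v(x)+O(|s|^{3/2})\qquad(s\to0).
\end{equation}

\step{Step 1. We show that $G$ is equicontinuous at every point.}
By (K), there are brackets $v_1,\dots,v_d$ and times
$\frac12\ge\tau_1\ge\dots\ge\tau_d\ge0$ such that the vectors $e^{\tau_kA}v_k(p)$
form a basis. Consider the plan that applies
$g^{v_1}_{s_1}$, $f_{\tau_1-\tau_2}$, $g^{v_2}_{s_2},\dots,g^{v_d}_{s_d}$,
$f_{\tau_d}$ in this order. It ends at $(\Xi(s),p)$, where $\Xi$ is continuous and
\[
\Xi(s)=p+\sum_ks_ke^{\tau_kA}v_k(p)+o(|s|).
\]
By Brouwer's theorem, the image under $\Xi$ of any neighbourhood of $0$ contains a
neighbourhood of $p$. Appending a move (M1) and using \eqref{eq:stable}, we see that
$G$ is equicontinuous at $p$. Transitivity gives the claim.

\step{Step 2. We embed $G$ in a Lie group.}
By Step~1, $\rho(x,y)=\sup_{g\in G}\min\{1,|gx-gy|\}$ is a $G$-invariant metric that
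induces the usual topology. Let $H\supset G$ be its isometry group, with the
compact-open topology. The isometry group of a connected locally compact metric space
is locally compact and has compact stabilizers \cite[Chapter~I, \S4]{KN}. Since $H$
is second countable and transitive, the natural map $\iota:\R^d\to H/H_p$ is a
homeomorphism. A locally compact group that acts faithfully on a connected, locally
contractible coset space is a Lie group \cite[Theorem~B]{HK}; for manifolds this goes
back to Montgomery and Zippin \cite{MZ}. So $H$ is a Lie group, and it acts
analytically on the analytic manifold $H/H_p$.

The flows $e^{t\sigma_i}$ are continuous one-parameter subgroups of $H$. Near any
$x$, a suitable map
$(s_1,\dots,s_d)\mapsto e^{s_1\sigma_{i_1}}\cdots e^{s_d\sigma_{i_d}}x$ is a $C^3$
chart of $\R^d$, and its composition with $\iota$ is analytic. Thus $\iota$ is $C^3$.
It has constant rank, because it is equivariant under the transitive group $G$. A
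homeomorphism of constant rank is a diffeomorphism.

We may therefore regard the Lie algebra $\mathfrak h$ of $H$ as an algebra of $C^2$
vector fields on $\R^d$ that contains $\sigma_1,\dots,\sigma_m$. The adjoint action
is the push-forward $\xi\mapsto g_*\xi$. Since $H_p$ is compact, $H$ preserves a
Riemannian metric, with norm $|\cdot|_*$ and distance $d_*$. Let
$\mathfrak g\subset\mathfrak h$ be the subalgebra generated by the $\sigma_i$, and
let $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

\step{Step 3. We prove two uniform bounds.}
We claim that
\begin{equation}\label{eq:twobounds}
|v|\le C|v|_*\ \text{ for all tangent vectors }v,\qquad
\sup_x|\xi(x)|_*<\infty\ \text{ for all }\xi\in\mathfrak g'.
\end{equation}
If the first bound fails, there are points $x_k$ and bounded vectors $a_k$ with
$|\sigma(x_k)a_k|=1$ and $|\sigma(x_k)a_k|_*\to0$. For a small fixed $t>0$, the
points $y_k=e^{t\sigma a_k}x_k$ satisfy $|y_k-x_k|\ge t/2$. An orbit of an isometric
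flow has constant speed, so $d_*(x_k,y_k)\to0$. Choose $g_k\in G$ with $g_kx_k=p$.
Then $g_ky_k\to p$, and the maps $g_k^{-1}$ violate equicontinuity at $p$.

For the second bound, let $v=[\sigma_i,\sigma_j]$, and let $\delta,c$ be as in
\eqref{eq:stable}. Consider the plan that moves to $(x,x)$, applies $g^v_{s/N}$ a
total of $N$ times, and ends with a move (M1). It costs $8|s|$, and
$(g^v_{s/N})^N\to e^{sv}$ as $N\to\infty$ by \eqref{eq:loop}. Hence
$\sup_x\rho(e^{sv}x,x)\le\delta$ for $|s|\le c/8$. By invariance of $\rho$, the same
holds with $g_*v$ in place of $v$, for each $g\in G$. Take a ball $\mathcal B$ around
$0$ in $\mathfrak h$ such that $\exp$ is a diffeomorphism on $2\mathcal B$. If
$\delta$ is small, every $k\in H$ with $\sup_x\rho(kx,x)\le\delta$ lies in
$\exp\mathcal B$. The segment $\{s\,g_*v:|s|\le c/8\}$ then avoids
$2\mathcal B\setminus\mathcal B$, and so lies in $\mathcal B$. Thus the $G$-orbit of
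$v$ in $\mathfrak h$ is bounded.

The elements of $\mathfrak h$ with bounded $G$-orbit form a $G$-invariant subspace,
which is therefore stable under brackets with each $\sigma_i$. It contains all
$[\sigma_i,\sigma_j]$, hence all of $\mathfrak g'$. Since
$|\xi(gp)|_*=|(g^{-1}_*\xi)(p)|_*$, this proves \eqref{eq:twobounds}. In particular,
every field in $\mathfrak g=\operatorname{span}\{\sigma_i\}+\mathfrak g'$ is bounded
in the Euclidean norm.

\step{Step 4. We show that no nonzero $\xi\in\mathfrak g$ vanishes at $p$.}
We adapt the averaging argument for Newman's theorem \cite{Newman} on group actions
with small orbits. Suppose that $\xi\ne0$ and $\xi(p)=0$. The closure $T$ of
$\{e^{t\xi}:t\in\R\}$ is a compact subgroup of $H_p$. For $k=e^{t\xi}$ we have
$k_*\sigma_i-\sigma_i\in\mathfrak g'$, and by continuity this holds for all $k\in T$.
By \eqref{eq:twobounds}, for each $\varepsilon>0$ there is a neighbourhood $T_0$ of
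the identity in $T$ such that
\[
\sup_x|(k_*\sigma_i-\sigma_i)(x)|_*\le\varepsilon,\qquad k\in T_0,\ 1\le i\le m.
\]
Let $\phi$ steer $p$ to $x$ with $|\phi|\le C|x-p|$, and let $g_t\in G$ be the flow of
$\sigma\dot\phi$ up to time $t$. For $k\in T_0$, the curve $kg_tp$ starts at $p$ and
is an integral curve of $k_*(\sigma\dot\phi)$. Since $g_t$ is an isometry, the curve
$g_t^{-1}kg_tp$ has $*$-speed at most $C\varepsilon|\dot\phi|$. Consequently
\[
|kx-x|\le Cd_*(kx,x)=Cd_*(g_1^{-1}kg_1p,p)\le C\varepsilon|x-p| .
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac12$. Finitely many sets $e^{t\xi}T_0$
cover $T$, and $\xi$ is bounded. Thus $|kx-x|\le C'+\frac12|x-p|$ for all $k\in T$
and all $x$.

Define the $C^1$ map $\pi(x)=\int_Tkx\dd k$, using normalized Haar measure. For any
$y$, the map $x\mapsto y+x-\pi(x)$ sends a large ball around $p$ into itself. By
Brouwer's theorem, $\pi$ is onto. However, $\pi\circ e^{t\xi}=\pi$ gives
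$D\pi\,\xi=0$. The zeros of $\xi$ form a null set, because $\xi$ is analytic on
$H/H_p$. Hence $\det D\pi=0$ everywhere, and Sard's theorem gives a contradiction.

\step{Step 5. We show that $\mathfrak g$ is abelian.}
By Step~4 and ellipticity, $\dim\mathfrak g=d$, and evaluation at any point $x$ is an
isomorphism from $\mathfrak g$ onto $\R^d$. Therefore each $\xi\in\mathfrak g$ equals
$\sigma a$ with $a=\sigma^\top(\sigma\sigma^\top)^{-1}(x)\,\xi(x)$, and
$\|\xi\|_\infty\le C|\xi(x)|$ uniformly in $x$. The group generated by the flows
$e^{t\sigma_i}$ preserves $\mathfrak g$. For $g$ in this group, \eqref{eq:twobounds}
gives
\[
\|g_*\xi\|_\infty\le C|(g_*\xi)(gp)|_*=C|\xi(p)|_* .
\]
So $\mathfrak g$ carries an invariant inner product. Its simply connected Lie group
is therefore $\R^k\times K$, with $K$ compact and semisimple. This group acts
transitively on $\R^d$ with discrete stabilizers, so it covers $\R^d$ and is
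homeomorphic to $\R^d$. A contractible closed manifold is a point. Thus $K$ is
trivial and $\mathfrak g$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Condition (K) is open in $(\sigma,b)$, since by ellipticity $u$ can be adjusted
continuously. For density, choose $p$ with $v=[\sigma_i,\sigma_j](p)\ne0$, and $u$
with $\tilde b(p)+\sigma(p)u=0$. A perturbation of $b$ that preserves $b(p)$ changes
$A$ by the change in $Db(p)$. The determinant of $(v,Av,\dots,A^{d-1}v)$ is a nonzero
polynomial in $A$, so an arbitrarily small perturbation achieves (K). The limit
follows from Proposition~\ref{prop:rigid} and Lemma~\ref{lem:plan}. An LDP at speed
$n$ with a good rate function vanishing only at $0$ implies exponential decay for
every $\delta>0$. Together with Theorem~\ref{thm:ldp}, this gives the equivalence.
\end{proof}

\begin{remark}\label{rem:elliptic}
Theorem~\ref{thm:ldp} fails without ellipticity, even for $d=m=1$. Take
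$\sigma=\sin$, $b=-1$ and $x_0=\frac14$, and shift $W$ by $w\min\{nt,1\}$ with small
$w>0$. After the first step, the solution and the scheme converge to the distinct
points $e^{w\sigma}x_0$ and $x_0+w\sin x_0$. Since $\tilde b\le-\frac34$, under
\eqref{eq:control} with $\psi=0$ the first point reaches $0$ before time $\frac12$.
The second then lies in $(-\pi,\pi)\setminus\{0\}$. A flow map $e^{s\sigma}$ with
large $s$ separates them by more than $2$, and it can be approximated in a short
time. Afterwards $\psi=0$ reduces the distance by at most the factor $e^{-1/2}$. The
support theorem, the convergence of the scheme and \eqref{eq:CM} give
$\PP\{|U^n_1|\ge1\}\ge e^{-nw^2/2-O(\sqrt n)}$. As $w$ is arbitrarily small, the
decay is not exponential.
\end{remark}

\begin{remark}\label{rem:K}
Exceptional drifts do occur. Take $d=m=2$, $b=0$ and
$\sigma=\operatorname{diag}(1,2+\sin x_1)$, whose columns do not commute. The first
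coordinate of $U^n_1$ vanishes. Given $W^1$, the second is centred Gaussian with
variance at most $\frac1n\sum_kS_k^2$, where $S_k$ is formed from $W^1$. By
\eqref{eq:tail}, $\PP\{|U^n_1|\ge\delta\}$ decays exponentially for every $\delta>0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

Let $\bar X_t=X^n_k+\sigma(X^n_k)(W_t-W_{t_k})+b(X^n_k)(t-t_k)$ for
$t\in[t_k,t_{k+1}]$, and put $U^n_t=X_t-\bar X_t$.

\subsection{The upper bound}

\begin{lemma}\label{lem:lyap}
For every $\mu>\lambda$ there is a smooth function $f$ on
$\R^d\times(\R^d\setminus\{0\})$ such that $|f(x,v)-\log|v||\le C$,
$|\partial_x^j\partial_v^kf|\le C|v|^{-k}$ for $1\le j+k\le2$, and
\begin{equation}\label{eq:lyap}
\sum_{i=1}^m\bigl(\nabla_xf\cdot\sigma_i(x)+\nabla_vf\cdot D\sigma_i(x)v\bigr)^2\le\mu^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu'\in(\lambda,\mu)$, and set
$N(x,v)=\sup_\phi e^{-\mu'|\phi|}|Dg_\phi(x)v|$. This is a norm in $v$, and
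$|v|\le N(x,v)\le C|v|$ by \eqref{eq:lambda}. Concatenation and reversal of paths
give
\begin{equation}\label{eq:N}
\bigl|\log N(g_\phi x,Dg_\phi(x)v)-\log N(x,v)\bigr|\le\mu'|\phi| .
\end{equation}
Nearby points $x,x'$ are joined by a path with
$|\phi|+\|Dg_\phi(x)-\Id\|\le C|x-x'|$. Hence $\log N$ is bounded and Lipschitz on
$\R^d\times\{\frac12\le|v|\le2\}$.

Let $f(x,v)$ be the average of $\log N(x+y,Bv)$ against a smooth probability density
in $(y,B)$, supported where $|y|+\|B-\Id\|\le r$, with $r$ small. A change of
variables in $(y,B)$ shows that $f$ is smooth, with bounded derivatives on
$\{|v|=1\}$. As $f(x,sv)=f(x,v)+\log s$ for $s>0$, the stated bounds follow. For
$|v|=1$ and $a\in\R^m$, the vector $(\sigma(x)a,\,B\,D(\sigma a)(x)v)$ differs by at
most $Cr|a|$ from $(\sigma(x+y)a,\,D(\sigma a)(x+y)Bv)$. By \eqref{eq:N} and the
Lipschitz property, the derivative of $f$ in the direction
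$(\sigma(x)a,D(\sigma a)(x)v)$ is at most $(\mu'+Cr)|a|$ in absolute value. For small
$r$ this gives \eqref{eq:lyap} when $|v|=1$, and homogeneity gives it for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}\textup{(i)}]
Fix $\mu>\lambda$ and $f$ as above, and let $0<\delta'\le\min\{\delta,1\}$. Put
$\varepsilon_n=n^{-1/2}\log^2n$ and $r_n=\varepsilon_n\log n$. By \eqref{eq:tail},
$\max_kS_k\ge\varepsilon_n$ has probability at most $Cne^{-(\log^4n)/4}$, which is
negligible. Stop when $|U^n_t|$ reaches $\delta'$, or when $|W_t-W_{t_k}|$ reaches
$\varepsilon_n$ within a step. Up to this time, $U=U^n$ satisfies
\[
\dd U=\sum_i\bigl[D\sigma_i(X)U+O(|U|^2+\varepsilon_n)\bigr]\dd W^i
+O(|U|+\varepsilon_n)\dd t .
\]
Let $\kappa$ be smooth, with $\kappa=0$ on $(-\infty,0]$, $0\le\kappa'\le1$, and
$\kappa'=1$ on $[1,\infty)$. Define $F(x,v)=\kappa(f(x,v)-\log r_n)$ and $F(x,0)=0$.
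This function is smooth, and $|v|\ge r_n/C$ on its support. There
$\varepsilon_n\le C|v|/\log n$. By It\^o's formula and Lemma~\ref{lem:lyap}, the
stopped process $F(X_t,U_t)$ starts at $0$ and has drift bounded by $C$. Its
martingale part has quadratic variation at most $(\mu+C\delta'+o(1))^2$ on $[0,1]$.
If $|U_t|=\delta'$, then $F(X_t,U_t)\ge(\frac12-o(1))\log n$. The exponential
martingale inequality now bounds the upper limit in (i) by
$-1/(8(\mu+C\delta')^2)$. Let $\delta'\downarrow0$ and then $\mu\downarrow\lambda$.
\end{proof}

\subsection{The lower bound}
Assume the hypotheses of (ii), with $p$ as in (K). All maps in $G$ commute with
translations by $\Lambda$. In \eqref{eq:lambdastar} we may restrict to $x=p$: take a
high power of $g_\phi$ and conjugate it by a fixed map that sends $p$ to $x$. Call
$g\in G$ \emph{expanding} if $gp\in p+\Lambda$ and $M=Dg(p)$ has spectral radius
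$\varrho>1$.

\begin{lemma}\label{lem:cone}
There is $\delta_*>0$ with the following property. For every expanding $g$ and every
$\varrho'\in(1,\varrho)$, there exist a norm $\|\cdot\|$, a nonempty open cone
$\mathcal C$ and $\theta>0$ such that, for $v\in\overline{\mathcal C}\setminus\{0\}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $|v'-Mv|\le\theta|v|$, then $v'\in\mathcal C$ and $\|v'\|\ge\varrho'\|v\|$;
\item if $|v|$ is sufficiently small, then $|g'p-g'(p-v)|>\delta_*$ for some
$g'\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi_g$ be the spectral projection of $M$ for the eigenvalues of modulus
$\varrho$. Choose $\varrho_1\in(\varrho',\varrho)$, $\varrho_2<\varrho_1$, and norms
on the range and kernel of $\Pi_g$, such that $M$ expands the first by at least
$\varrho_1$ and the second by at most $\varrho_2$. Put
\[
\|v\|=\max\{\|\Pi_gv\|,\|v-\Pi_gv\|\},\qquad
\mathcal C=\{v:\|v-\Pi_gv\|<\|\Pi_gv\|\}.
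\]
Then (a) holds for small $\theta$. Moreover, if $\Pi_gv\ne0$, then
$M^kv\in\mathcal C$ for some $k$.

The map $\Gamma_g(v)=gp-g(p-v)$ satisfies $|\Gamma_g(v)-Mv|\le C|v|^2$, and
$\Gamma_g^k(v)=g^kp-g^k(p-v)$. By (a), every $v\in\mathcal C$ has an iterate of
length greater than $\delta(g)=\theta/C$.

The intersection of the subspaces $\ker\Pi_g$ over all expanding $g$ is already the
intersection for finitely many of them, say $g_1,\dots,g_s$. Fix their cones
$\mathcal C_1,\dots,\mathcal C_s$ once and for all, and let
$\delta_*=\min_j\delta(g_j)$. Now let $g$ be any expanding map, and let
$v_0\in\overline{\mathcal C}$ be a unit vector. Then $\Pi_gv_0\ne0$, so
$\Pi_{g_j}v_0\ne0$ for some $j$. Hence $Dg_j(p)^kv_0\in\mathcal C_j$ for some $k$.
Since $\mathcal C_j$ is open, $\Gamma_{g_j}^k(v)\in\mathcal C_j$ for all small
$v\ne0$ with direction near $v_0$. A further iterate has length greater than
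$\delta_*$. Compactness of the set of directions in $\overline{\mathcal C}$
gives~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}\textup{(ii)}]
Let $\delta_0=\delta_*e^{-\operatorname{Lip}(\tilde b)}$ and $0<\delta<\delta_0$. Fix
an expanding $g=g_\phi$, a number $\varrho'\in(1,\varrho)$, the objects in
Lemma~\ref{lem:cone}, and $\eta\in(0,\frac14)$. Put
\[
K=\Bigl\lceil\frac{\log n}{2\log\varrho'}\Bigr\rceil,\qquad
\tau=\frac1n\Bigl\lfloor\frac{(1-2\eta)n}K\Bigr\rfloor .
\]

\step{Step 1. We amplify the error during a window of length $\tau$.}
For $x$ within distance $r$ of $p+\Lambda$, let $\phi_x$ steer $x$ to a nearest point
of $p+\Lambda$ and then follow $\phi$. We fix $r>0$ so small that
$|\phi_x|\le|\phi|+\eta$ and $|(Dg_{\phi_x}(x)-M)v|\le\frac\theta2|v|$ for all $v$.
Note that $g_{\phi_x}(x)\in p+\Lambda$. Let
\[
\mathcal P=\{(x,x-v):\dist(x,p+\Lambda)\le r,\ v\in\overline{\mathcal C}\}.
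\]
Suppose that $(X,\bar X)=(x,x-v)\in\mathcal P$ at a grid time, with
$Bn^{-1/2}\le\|v\|\le\delta_1$. Apply Lemma~\ref{lem:window} with the path $\phi_x$.
For large $n$ it gives
\[
\|\xi^x-\xi^{n,x-v}-Dg_{\phi_x}(x)v\|_{L^2}\le C|v|\bigl(\sqrt\tau+\delta_1+B^{-1}\bigr).
\]
Fix $\delta_1\in(0,1)$ small and $B>1$ large. By Chebyshev's inequality and
\eqref{eq:w1}, for large $n$ we have, with probability at least $\frac12$, both
$\dist(\xi^x,p+\Lambda)\le r$ and $|v'-Mv|\le\theta|v|$, where
$v'=\xi^x-\xi^{n,x-v}$. The shift has squared norm $|\phi_x|^2/\tau$. By
\eqref{eq:CM} and Lemma~\ref{lem:cone}(a), with conditional probability at least
\begin{equation}\label{eq:onewindow}
\exp\Bigl(-\frac{(|\phi|+\eta)^2}{2\tau}-C\tau^{-1/2}\Bigr),
\end{equation}
the unshifted pair $(X,\bar X)$ is again in $\mathcal P$ after time $\tau$, and its
difference $v'$ satisfies $\varrho'\|v\|\le\|v'\|\le C_1\|v\|$. The constant $C_1$
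does not depend on $\delta_1$ or $B$.

\step{Step 2. We produce an initial error of order $n^{-1/2}$ in the cone.}
By the theorem of Kurtz and Protter \cite{KP,JP}, $(X,\sqrt n\,U^n)$ converges in law
in the uniform topology to $(X,\mathcal U)$, where $\mathcal U_0=0$ and
\[
\dd\mathcal U=Db(X)\,\mathcal U\dd t+\sum_iD\sigma_i(X)\,\mathcal U\dd W^i
+\frac1{\sqrt2}\sum_{i,j}(D\sigma_i\,\sigma_j)(X)\dd\widetilde W^{ij}.
\]
Here the $\widetilde W^{ij}$ are independent Brownian motions, independent of $W$.
Let $\mathcal J_t$ be the derivative of $X_t$ in the initial point. Given $W$, the
vector $\mathcal U_\eta$ is centred Gaussian with covariance
\[
\frac12\sum_{i,j}\int_0^\eta w_{ij}(s)w_{ij}(s)^\top\dd s,\qquad
w_{ij}(s)=\mathcal J_\eta\mathcal J_s^{-1}(D\sigma_i\,\sigma_j)(X_s).
\]
Consider a control in \eqref{eq:control} that steers $x_0$ to $p$ by time $\eta/2$
and has $\dot\psi=u$ afterwards. Along its trajectory,
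$w_{ij}(s)=e^{(\eta-s)A}(D\sigma_i\,\sigma_j)(p)$ for $s\ge\eta/2$, so the
corresponding matrix is invertible by (K). By the support theorem for
$(X,\mathcal J)$, with positive probability the covariance is invertible and
$|X_\eta-p|<r$. Hence the event
\[
\{|X_\eta-p|<r,\ \mathcal U_\eta\in\mathcal C,\ B<\|\mathcal U_\eta\|<2B\}
\]
has positive probability. By the portmanteau theorem, the hypothesis of Step~1 holds
at time $\lfloor\eta n\rfloor/n$ with probability bounded away from zero.

\step{Step 3. We reach the level $\delta$.}
Apply Step~1 repeatedly until $\|v\|>\delta_1$. This takes at most $K$ windows,
because $Bn^{-1/2}(\varrho')^K\ge B>\delta_1$. We arrive at a pair
$(x,x-v)\in\mathcal P$ with $\delta_1\le\|v\|\le C_1\delta_1$, and the remaining time
$t$ lies in $[\eta,1]$. Up to translations by $\Lambda$, such triples $(x,v,t)$ range
over a compact set independent of $n$.

If $\delta_1$ was chosen small enough, $g_{\phi_x}$ maps this pair to $(p',p'-v')$
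with $p'\in p+\Lambda$ and $v'\in\mathcal C$ so small that Lemma~\ref{lem:cone}(b)
applies. Thus an element of $G$ separates the pair by more than $\delta_*$. Run its
path in \eqref{eq:control} in a very short time, and then keep $\psi$ constant. The
distance at time $t$ exceeds $\delta_0$. By the support theorem, the solutions of
\eqref{eq:sde} from $x$ and $x-v$ are more than $\delta_0$ apart at time $t$ with
positive probability. This probability is lower semicontinuous in $(x,v,t)$, so it is
bounded below on our compact set. The Euler scheme converges in mean square uniformly
in the initial point. Hence the conditional probability of $|U^n_1|\ge\delta$ is
bounded away from zero.

Multiplying these bounds and using \eqref{eq:onewindow}, we obtain
\[
\liminf_{n\to\infty}\frac{\log\PP\{|U^n_1|\ge\delta\}}{\log^2n}
\ge-\lim_{n\to\infty}\frac{K(|\phi|+\eta)^2}{2\tau\log^2n}
=-\frac{(|\phi|+\eta)^2}{8(1-2\eta)\log^2\varrho'} .
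\]
Let $\eta\downarrow0$ and $\varrho'\uparrow\varrho$, and optimize over $\phi$.
\end{proof}

\subsection{The expansion rates}

\begin{proof}[Proof of Theorem~\ref{thm:log}\textup{(iii)}]
Suppose that $\Lambda$ spans $\R^d$. Then every point can be steered to $\Lambda$ by
a path of length at most some constant $L_0$. For $L>0$, consider the bounded set of
matrices
\[
\mathcal M=\{Dg_\phi(0):|\phi|\le L+2L_0,\ g_\phi(0)\in\Lambda\}.
\]
Cut a path of length at most $kL$ into $k$ pieces of length at most $L$. At each
endpoint of a piece, insert a path that steers the trajectory to $\Lambda$, followed
by its reversal. This writes $Dg_\phi(x)$ as a product of $k$ elements of
$\mathcal M$ between two bounded factors. So the joint spectral radius
$\lim_k\sup\|M_k\cdots M_1\|^{1/k}$ of $\mathcal M$ is at least $e^{\lambda L}$. By
the Berger--Wang theorem \cite{BW}, the joint spectral radius of a bounded set equals
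$\sup_k\sup\operatorname{spr}(M_k\cdots M_1)^{1/k}$. Each such product is
$Dg_\phi(0)$ for a path with $g_\phi(0)\in\Lambda$ and $|\phi|\le k(L+2L_0)$. Thus
$\lambda L\le\lambda_*(L+2L_0)$, and $L\to\infty$ gives $\lambda_*=\lambda$.

Let $d=1$, and let $x_t=g_tx$ solve $\dot x=\sigma(x)\cdot\dot\phi$. Then
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{Dg_t(x)}{|\sigma(x_t)|}
=\sigma'(x_t)^\perp\cdot\dot\phi ,
\]
so $\lambda\le\sup|(\sigma')^\perp|$. The constant velocity
$\dot\phi=\sigma'(x)^\perp$ keeps $x$ fixed and shows that
$\lambda_*\ge|\sigma'(x)^\perp|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}\textup{(iv)}]
For $d=1$, the noise commutes exactly when $(\sigma')^\perp\equiv0$. Otherwise (K)
holds, and $\lambda_*>0$ by (iii). For $m\ge2$ this is an open dense condition.

For $d\ge2$, parametrize a small circle by $c:[0,1]\to\R^d$, and put
$\dot\phi=\sigma^\top(\sigma\sigma^\top)^{-1}(c)\,\dot c$. Then $g_\phi$ fixes
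$c(0)$, and Liouville's formula gives
\[
\log\det Dg_\phi(c(0))=\int_0^1\sum_i(\operatorname{div}\sigma_i)(c)\,\dot\phi_i\dd t .
\]
If this integral is nonzero, the derivative of $g_\phi$ or of its inverse at $c(0)$
has spectral radius greater than one, so $\lambda_*>0$. The integral is continuous in
$\sigma$. Adding to the $\sigma_i$ smooth fields that vanish on the circle leaves
$\phi$ unchanged, and their divergences on the circle can be arbitrary smooth
functions. Hence the integral is nonzero on an open dense set of $\sigma$. For such
$\sigma$ the noise does not commute, since Lemma~\ref{lem:lamperti} would otherwise
give $g_\phi=\Psi(\Theta(\cdot)+\Sigma\phi(1))$ for every path, and so $\lambda=0$.
We saw in the proof of Theorem~\ref{thm:converse} that (K) is open, and dense in $b$
for non-commuting noise. All the perturbations can be supported in small balls, so
they can be made periodic.
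\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:window}}\label{app}

After rescaling time by $\tau$, the shifted solution satisfies
\[
\dd\xi_s=\sigma(\xi_s)\dot\phi_s\dd s+\tau b(\xi_s)\dd s
+\sqrt\tau\,\sigma(\xi_s)\dd\widehat W_s,\qquad s\in[0,1],
\]
where $\widehat W$ is a Brownian motion and $|\dot\phi|\le L$. Let $g_s$ be the flow
of $\sigma\dot\phi$, and put $\rho_s=\xi^x_s-\xi^{x-v}_s$. The inequalities of
Burkholder--Davis--Gundy and Gronwall give
\[
\sup_s\|\xi^x_s-g_sx\|_{L^4}\le C\sqrt\tau,\qquad\sup_s\|\rho_s\|_{L^4}\le C|v| .
\]
The first bound implies \eqref{eq:w1}. Since $D\sigma$ is Lipschitz, the process
$R_s=\rho_s-Dg_s(x)v$ satisfies $R_0=0$ and
\[
\dd R_s=D(\sigma\dot\phi_s)(g_sx)R_s\dd s
+O\bigl(|\rho_s|(|\xi^x_s-g_sx|+|\rho_s|+\tau)\bigr)\dd s
+O(\sqrt\tau\,|\rho_s|)\dd\widehat W_s .
\]
The two $L^4$ bounds and Gronwall's inequality yield \eqref{eq:w2}.

In the rescaled time, the Euler scheme has step $\varsigma=1/(n\tau)$. Its continuous
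interpolation solves the same equation as $\xi$, with $\sigma$ and $b$ evaluated at
the last grid value. It differs from that value by at most
$C(\varsigma+\sqrt{\tau\varsigma})$ in $L^2$, and $\tau\varsigma=1/n$. Subtracting the
two equations and applying Gronwall's inequality gives \eqref{eq:w3}.\qed

\end{document}
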